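\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Alc}{\mathcal{A}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\wa}{\mathsf{a}}
\newcommand{\ww}{\mathsf{w}}
\newcommand{\II}{\mathrm{I}}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{An Elementary Proof of Asymptotic Normality for Random Subwords in Affine Weyl Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bb$ be a word containing every simple reflection of an irreducible affine Weyl group of rank $r$. Keep each letter of $\bb^K$ independently with probability $p\in(0,1)$, and multiply the letters that remain. Defant, Jiradilok, and Mossel proved that the position of the resulting alcove, divided by $\sqrt K$, converges to a nondegenerate spherical normal distribution. We give a proof that uses only two linear equations and Taylor's theorem; it does not invoke any central limit theorem or ergodic theorem. The idea is to start from a random point on which one copy of $\bb$ has the same effect, up to second moments, as adding spherical Gaussian noise. We also recover the known formulas for the limiting variance $\sigma_\bb^2$. For example, if each simple reflection occurs once in $\bb$, then a type-independent argument gives
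\[\sigma_\bb^2=\frac{4}{r\sum_{i=0}^r a_i^2\norm{\alpha_i}^2}\,\frac{p}{1-p},\]
where $a_0=1$ and $-\alpha_0=a_1\alpha_1+\cdots+a_r\alpha_r$ is the highest root.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Random Subwords}
Take a long word in the generators of a Coxeter group and erase some letters at random. Where does the product of the surviving letters lie? To be precise, fix $p\in(0,1)$. Given a word $\ww$, keep each letter independently with probability $p$, and write $v_p(\ww)$ for the ordered product of the letters kept. Defant, Jiradilok, and Mossel \cite{DJM} answered the question when the group is an irreducible affine Weyl group $W$ and $\ww=\bb^K$ is a large power of a fixed word. The purpose of this article is to give a simpler proof of their theorem.

\subsection{Random Billiard Walks}
The group $W$ acts on the right, by isometries, on a Euclidean space $V$. Its reflecting hyperplanes cut $V$ into simplices $\Alc u$, one for each $u\in W$, called \emph{alcoves}. Write $u^\bullet$ for the centroid of $\Alc u$. Imagine a ray of light that crosses each hyperplane it meets with probability $p$ and bounces off otherwise. It is explained in \cite{DJM} that when the initial direction is rational, the alcove occupied after $K$ periods is $\Alc v_p(\bb^K)$ for a suitable word $\bb$. We will not need to assume that $\bb$ comes from a ray.

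Our starting point is that the centroid plays no special role. Two points of $V$ stay the same distance apart when both are moved by $v_p(\bb^K)$, so we may follow whichever point is most convenient. The most convenient point turns out to be a random one.

\subsection{Main Results}
Let $\Phi$ be the finite irreducible crystallographic root system of $W$, let $r=\dim V$, and let $S=\{s_0,\ldots,s_r\}$ be the set of simple reflections. Throughout, $\bb=s_{i_m}\cdots s_{i_1}$ is a word in which every element of $S$ occurs. The following is the main theorem of Defant, Jiradilok, and Mossel \cite[Theorem~1.4]{DJM}, together with a description of the variance.

\begin{theorem}\label{thm:normal}
There is a unique point $z\in V$ such that $\EE[z\,v_p(\bb)]=z$. The number
\begin{equation}\label{eq:sigma}
\sigma_\bb^2=\frac1r\,\EE\norm{z\,v_p(\bb)-z}^2
\end{equation}
is positive, and $v_p(\bb^K)^\bullet/\sqrt K$ converges in distribution to $\NN(0,\sigma_\bb^2\II_r)$ as $K\to\infty$.
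\end{theorem}

The proof is quantitative. It yields the following estimate for the Coxeter length $\ell$, which appears in \cite[Corollary~1.6]{DJM} with error term $o(\sqrt K)$.

\begin{corollary}\label{cor:length}
For $K\geq2$, we have
\[\EE[\ell(v_p(\bb^K))]=\sqrt{\frac2\pi}\,\sigma_\bb\sum_{\beta\in\Phi^+}\norm\beta\sqrt K+O(\log K).\]
\end{corollary}

The variance formulas in \cite[Theorems~1.7 and~1.8]{DJM} follow quickly from \eqref{eq:sigma}. A \emph{Coxeter word} is a word in which each element of $S$ occurs once. For such words, the variance is tabulated in \cite[Theorem~1.10]{DJM} by means of nine separate calculations, four of them by computer, and \cite[Section~6]{DJM} asks for a type-independent formula. To state one, let $\alpha_1,\ldots,\alpha_r$ be the simple roots, let $\theta=a_1\alpha_1+\cdots+a_r\alpha_r$ be the highest root, and put $\alpha_0=-\theta$ and $a_0=1$.

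\begin{theorem}\label{thm:coxeter}
If $\bb$ is a Coxeter word, then
\[\sigma_\bb^2=\frac{4}{rN_\Phi}\,\frac p{1-p},\qquad\text{where}\qquad N_\Phi=\sum_{i=0}^r a_i^2\norm{\alpha_i}^2.\]
\end{theorem}

\subsection{Related Previous Work}
The proof in \cite{DJM} projects the walk to a Markov chain on the finite Weyl group and applies the classical central limit theorem to the excursions of that chain. Separate arguments then show that the excursions are centered, remove the random time change, establish spherical symmetry, and compute the variance. Carpenter \cite{Car} treated billiard walks with arbitrary initial directions and proved an invariance principle, using exponential mixing, moment calculations, and martingale approximation. We do not address those extensions, nor the recurrence criterion in \cite[Corollary~1.5]{DJM}.

Theorem~\ref{thm:normal} also belongs to the older theory of products of random Euclidean isometries, for which central limit theorems were proved by Tutubalin \cite{Tut}, Gorostiza \cite{Gor}, and Roynette \cite{Roy}; see also \cite{AMN} and Varj\'u's Fourier-analytic treatment \cite{Var}. Centering at $z$ is a standard step in that theory \cite[Section~3]{Var}, and formula \eqref{eq:sigma} is familiar there; for the planar case, see Drogin and Hern\'andez \cite[Section~2]{DH}. The trajectory of $z$ is a martingale. The shortest route we know from this literature is to control its random conditional covariances by the ergodic theorem for the linear parts, identify their average by Schur's lemma, and apply a martingale central limit theorem.

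Our proof needs neither of these two limit theorems, and it never studies the long-term behavior of the linear parts. We solve one more linear equation and use the solution as the covariance of a random starting point. After that, Lindeberg's proof of the ordinary central limit theorem \cite{Lin}, in the operator form due to Trotter \cite{Tro}, applies directly. Related comparison methods have been used on groups by Rachev and Yukich \cite{RY} for Euclidean motions and by B\'enard and Breuillard \cite{BB} for nilpotent groups. Our two linear equations are instances of the Poisson equation from Markov chain theory, and the first half of Lemma~\ref{lem:invertible} is in both \cite{DJM} and \cite{Var}. The step that we have not seen elsewhere is the choice of starting point in Lemma~\ref{lem:start}.

\subsection{Outline}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:normality} contains the complete proofs of Theorem~\ref{thm:normal} and Corollary~\ref{cor:length}. Section~\ref{sec:covariance} derives the variance formulas of \cite{DJM}, Section~\ref{sec:explicit} proves Theorem~\ref{thm:coxeter}, and Section~\ref{sec:conclusion} poses two questions.

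\section{Preliminaries}\label{sec:prelim}

\subsection{Finite and Affine Weyl Groups}
We refer to \cite{Bou} for background. For $\beta\in\Phi$, let $\beta^\vee=2\beta/\norm\beta^2$. Define affine functions on $V$ by $\lambda_0(\gamma)=1-\langle\theta,\gamma\rangle$ and $\lambda_i(\gamma)=\langle\alpha_i,\gamma\rangle$ for $1\leq i\leq r$. The alcove $\Alc$ is the set on which all of them are nonnegative, and the simple reflections act by
\begin{equation}\label{eq:reflection}
\gamma s_i=\gamma-\lambda_i(\gamma)\alpha_i^\vee\qquad(0\leq i\leq r).
\end{equation}
Writing $\id$ for the identity of $W$, we have $u^\bullet=\id^\bullet u$. The length $\ell(u)$ counts the hyperplanes $\{\gamma:\langle\beta,\gamma\rangle=k\}$, with $\beta$ in the set $\Phi^+$ of positive roots and $k\in\mathbb Z$, that lie between $\id^\bullet$ and $u^\bullet$.

The proof of Theorem~\ref{thm:normal} uses two standard facts about $W$.
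\begin{enumerate}
\item[(W1)] The only point fixed by all of $s_1,\ldots,s_r$ is $0$, and $s_0$ does not fix $0$.
\item[(W2)] The only linear subspaces preserved by all of $s_1,\ldots,s_r$ are $\{0\}$ and $V$.
\end{enumerate}
The first holds because the simple roots form a basis and $0s_0=\theta^\vee$. For the second, each simple root lies either in the subspace or in its orthogonal complement, and the Dynkin diagram is connected.

\subsection{Multivariate Distributions}
Identify $V$ with $\mathbb R^r$ using an orthonormal basis. The letter $G$ always denotes a random vector with law $\NN(0,\II_r)$, independent of everything else. Its law is invariant under orthogonal maps, and a sum of $j$ independent copies of $G$ has the law of $\sqrt j\,G$. Recall that $X_K$ converges in distribution to $X$ if and only if $\EE[\varphi(X_K)]\to\EE[\varphi(X)]$ for every smooth compactly supported $\varphi\colon V\to\mathbb R$.

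\subsection{Other Notation}
Let $|f|_1$ be the Lipschitz constant of a function $f\colon V\to\mathbb R$. Call $f$ \emph{tame} if it is $C^3$ and its derivatives of orders $1$, $2$, and $3$ are bounded. In that case, put
\[|f|_3=\sup\{|\partial_e^3f(\gamma)|:\gamma,e\in V,\ \norm e=1\},\]
where $\partial_e$ is the derivative in the direction $e$. Implied constants may depend on $\Phi$, $\bb$, and $p$.

\section{Asymptotic Normality}\label{sec:normality}

Let $v=v_p(\bb)$, and write $\gamma v=P\gamma+\nu$, where $P$ is a random orthogonal matrix and $\nu$ is a random vector. Since any single letter of $\bb$ can be the only one kept, $v$ equals each simple reflection with positive probability. Let $U$ be the space of symmetric $r\times r$ matrices of trace $0$, with inner product $\Tr(QQ')$.

\begin{lemma}\label{lem:invertible}
The linear maps $\gamma\mapsto\gamma-\EE[P\gamma]$ on $V$ and $Q\mapsto Q-\EE[PQP^\top]$ on $U$ are invertible.
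\end{lemma}

\begin{proof}
Both have the form $x\mapsto x-\EE[Ax]$ for a random orthogonal map $A$. If $x$ is in the kernel, then
\[\EE\norm{Ax-x}^2=2\norm x^2-2\langle\EE[Ax],x\rangle=0,\]
so $Ax=x$ almost surely. In the first case, $x$ is a vector fixed by $s_1,\ldots,s_r$, so $x=0$ by (W1). In the second, $x$ is a symmetric matrix commuting with $s_1,\ldots,s_r$. By (W2) it has only one eigenspace, and its trace is $0$, so $x=0$.
\end{proof}

The equation $\EE[zv]=z$ says that $z-\EE[Pz]=\EE[\nu]$, so it has a unique solution $z$. Define $\sigma=\sigma_\bb\geq0$ by \eqref{eq:sigma}. By (W1), some simple reflection moves $z$, so $\sigma>0$.

\begin{lemma}\label{lem:start}
There is a Gaussian random vector $Z$, independent of $v$ and $G$, such that $Zv$ and $Z+\sigma G$ have the same mean and the same covariance matrix.
\end{lemma}

\begin{proof}
Let $Y=zv-z$. Then $\EE[Y]=0$, and $\EE[YY^\top]-\sigma^2\II_r$ lies in $U$ by \eqref{eq:sigma}. Lemma~\ref{lem:invertible} gives a symmetric matrix $Q$ such that
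\[Q-\EE[PQP^\top]=\EE[YY^\top]-\sigma^2\II_r.\]
Adding a multiple of $\II_r$ to $Q$ does not change the left side, so we may take $Q$ positive definite. Let $Z$ have law $\NN(z,Q)$. We have $Zv-z=P(Z-z)+Y$, where $Z-z$ is centered and independent of $(P,Y)$. Hence $\EE[Zv]=z$ and
\[\Cov(Zv)=\EE[PQP^\top]+\EE[YY^\top]=Q+\sigma^2\II_r=\Cov(Z+\sigma G).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Only the convergence remains to be proved. Define linear operators $T$ and $H$ on Lipschitz functions by
\[Tf(\gamma)=\EE[f(\gamma v)]\qquad\text{and}\qquad Hf(\gamma)=\EE[f(\gamma+\sigma G)].\]
Each averages the compositions of $f$ with a family of isometries. Thus each preserves tameness and increases neither $|f|_1$ nor $|f|_3$. The two operators commute, since the conditional law of $PG$ given $v$ is the law of $G$:
\[HTf(\gamma)=\EE[f(\gamma v+\sigma PG)]=\EE[f(\gamma v+\sigma G)]=THf(\gamma).\]

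For a Lipschitz function $g$, put
\[\Delta(g)=\EE[(Tg-Hg)(Z)]=\EE[g(Zv)]-\EE[g(Z+\sigma G)].\]
If $g$ is tame, then $g(\gamma)$ differs from its quadratic Taylor polynomial at $0$ by at most $|g|_3\norm\gamma^3/6$. By Lemma~\ref{lem:start}, that polynomial has the same expectation at $Zv$ as at $Z+\sigma G$. Therefore,
\begin{equation}\label{eq:onestep}
|\Delta(g)|\leq C|g|_3,\qquad\text{where}\quad C=\tfrac16\left(\EE\norm{Zv}^3+\EE\norm{Z+\sigma G}^3\right)<\infty.
\end{equation}

Let $u_K=v_p(\bb^K)$, taken independent of $Z$. This is a product of $K$ independent copies of $v$, so $T^Kf(\gamma)=\EE[f(\gamma u_K)]$. Likewise, $H^Kf(\gamma)=\EE[f(\gamma+\sigma\sqrt K\,G)]$. Because $T$ and $H$ commute, we have $T^K-H^K=(T-H)\sum_{j=0}^{K-1}T^{K-1-j}H^j$. Applying this to $f$ and averaging at $Z$ gives
\[\EE[f(Zu_K)]-\EE[f(Z+\sigma\sqrt K\,G)]=\sum_{j=0}^{K-1}\Delta(T^{K-1-j}H^jf).\]
Since $u_K$ is an isometry, $\norm{Zu_K-u_K^\bullet}=\norm{Z-\id^\bullet}$. With $C'=\EE\norm{Z-\id^\bullet}+\EE\norm Z$, we conclude that every Lipschitz $f$ satisfies
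\begin{equation}\label{eq:main}
\left|\EE[f(u_K^\bullet)]-\EE[f(\sigma\sqrt K\,G)]\right|\leq C'|f|_1+\sum_{j=0}^{K-1}\left|\Delta(T^{K-1-j}H^jf)\right|.
\end{equation}
Now take $f(\gamma)=\varphi(\gamma/\sqrt K)$, where $\varphi$ is smooth and compactly supported. By \eqref{eq:onestep}, each summand is at most $C|f|_3=C|\varphi|_3K^{-3/2}$. Hence
\[\left|\EE[\varphi(u_K^\bullet/\sqrt K)]-\EE[\varphi(\sigma G)]\right|\leq\frac{C'|\varphi|_1+C|\varphi|_3}{\sqrt K}\longrightarrow0.\qedhere\]
\end{proof}

To estimate the Coxeter length, we use \eqref{eq:main} again and let $H$ do the smoothing.

\begin{proof}[Proof of Corollary~\ref{cor:length}]
Let $f$ be Lipschitz, let $j\geq1$, and put $a=\sigma\sqrt j$. Then $H^jf$ is the convolution of $f$ with the density of $aG$, so it is tame. For a unit vector $e$, write $G_e=\langle G,e\rangle$. Differentiating the density three times and using $\EE[G_e^3-3G_e]=0$, we obtain
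\[\partial_e^3H^jf(\gamma)=a^{-3}\,\EE\left[\big(f(\gamma+aG)-f(\gamma)\big)(G_e^3-3G_e)\right].\]
Since $|f(\gamma+aG)-f(\gamma)|\leq a|f|_1\norm G$, this gives $|H^jf|_3=O(|f|_1/j)$. By \eqref{eq:onestep}, the $j$-th summand in \eqref{eq:main} is $O(|f|_1/j)$. The summand with $j=0$ is at most $|f|_1\,\EE\norm{Zv-Z-\sigma G}$. Thus
\begin{equation}\label{eq:lipschitz}
\EE[f(u_K^\bullet)]=\EE[f(\sigma\sqrt K\,G)]+O(|f|_1\log K).
\end{equation}
Apply this to $f(\gamma)=\sum_{\beta\in\Phi^+}|\langle\beta,\gamma\rangle|$. Counting separating hyperplanes shows that $\ell(u)=f(u^\bullet)+O(1)$ uniformly in $u\in W$. Finally, $\EE|\langle\beta,G\rangle|=\sqrt{2/\pi}\,\norm\beta$.
\end{proof}

\section{Computing the Covariance}\label{sec:covariance}

\subsection{A General Formula}
Let $R_\bb=\EE[P]$, so that $z=(\II_r-R_\bb)^{-1}\EE[\nu]$. Since $\EE[zv]=z$ and $P$ is orthogonal, \eqref{eq:sigma} becomes
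\begin{equation}\label{eq:general}
r\sigma_\bb^2=\EE\norm{zv}^2-\norm z^2=2\,\EE\langle\nu,Pz\rangle+\EE\norm\nu^2.
\end{equation}
This is \cite[Theorem~1.7]{DJM}. Indeed, $P_{\overline s_J}$ and $\nu_J$ in that statement are the values of $P$ and $\nu$ when $J$ is the set of positions kept, so $\chi_\bb=\EE\norm\nu^2$ and $\kappa_\bb=|\overline W|z$, where $\overline W$ is the finite Weyl group. By Lemma~\ref{lem:invertible}, formula \eqref{eq:general} also shows that $\sigma_\bb^2$ is continuous in $p\in(0,1)$.

\subsection{One Letter at a Time}
For $0\leq j\leq m$, let $X_j=z\,v_p(s_{i_m}\cdots s_{i_{j+1}})$ and $z_j=\EE[X_j]$. Then $z_m=z_0=z$. For $1\leq j\leq m$, put $c_j=\lambda_{i_j}(z_j)$. The letters are kept independently and act affinely, so
\begin{equation}\label{eq:polygon}
z_{j-1}=(1-p)z_j+p\,(z_js_{i_j})=z_j-p\,c_j\alpha_{i_j}^\vee.
\end{equation}

\begin{lemma}\label{lem:polygon}
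We have $\sum_{j=1}^mc_j\alpha_{i_j}^\vee=0$ and
\[r\sigma_\bb^2=p\norm{\theta^\vee}^2\sum_{j\,:\,i_j=0}c_j=p(1-p)\sum_{j=1}^m\norm{c_j\alpha_{i_j}^\vee}^2.\]
\end{lemma}

\begin{proof}
Summing \eqref{eq:polygon} over $j$ proves the first assertion. The reflections $s_1,\ldots,s_r$ preserve norms, while \eqref{eq:reflection} and the identity $2\theta^\vee=\norm{\theta^\vee}^2\theta$ give
\[\norm{\gamma s_0}^2-\norm\gamma^2=\norm{\theta^\vee}^2\lambda_0(\gamma).\]
Thus $\norm{\gamma s_i}^2-\norm\gamma^2$ is an affine function of $\gamma$ for every $i$. Put $d_j=\norm{z_js_{i_j}}^2-\norm{z_j}^2$; this equals $\norm{\theta^\vee}^2c_j$ if $i_j=0$ and equals $0$ otherwise. Affine functions commute with expectation, so
\[\EE\norm{X_{j-1}}^2-\EE\norm{X_j}^2=pd_j.\]
Summing over $j$ and using \eqref{eq:general} gives $r\sigma_\bb^2=p\sum_jd_j$. On the other hand, applying the identity $\norm{(1-p)x+py}^2=(1-p)\norm x^2+p\norm y^2-p(1-p)\norm{x-y}^2$ to \eqref{eq:polygon} gives
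\[\norm{z_{j-1}}^2-\norm{z_j}^2=pd_j-p(1-p)\norm{c_j\alpha_{i_j}^\vee}^2.\]
The left sides sum to $0$, which proves the last equality.
\end{proof}

\subsection{A Simpler Formula}
Suppose $s_0$ occurs in $\bb$ only at position $k$, and let $\wa=s_{i_{k-1}}\cdots s_{i_1}s_{i_m}\cdots s_{i_k}$ be the cyclic rotation that ends in $s_0$. By \eqref{eq:polygon} and $z_0=z_m$, we have $\EE[z_{k-1}v_p(\wa)]=z_{k-1}$. The translation part of $v_p(\wa)$ has mean $p\theta^\vee$, so $z_{k-1}=p(\II_r-R_\wa)^{-1}\theta^\vee$. Equation \eqref{eq:polygon} also gives $\lambda_0(z_{k-1})=(1-2p)c_k$. By Lemma~\ref{lem:polygon},
\[(2p-1)\,r\sigma_\bb^2=-p\norm{\theta^\vee}^2\lambda_0(z_{k-1})=p\left\langle\theta^\vee,\left(2p(\II_r-R_\wa)^{-1}-\II_r\right)\theta^\vee\right\rangle.\]
Together with continuity at $p=1/2$, this is \cite[Theorem~1.8]{DJM}.

\section{Explicit Computations}\label{sec:explicit}

When $\bb$ is a Coxeter word, the points $z_j$ form a closed polygon with one side parallel to each of $\alpha_0,\ldots,\alpha_r$. This determines the sides up to a common scale, whatever the order of the letters, and Lemma~\ref{lem:polygon} determines the scale.

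\begin{proof}[Proof of Theorem~\ref{thm:coxeter}]
Up to scaling, the only linear relation among $\alpha_0,\ldots,\alpha_r$ is $\sum_ia_i\alpha_i=0$. By the first assertion of Lemma~\ref{lem:polygon}, there is therefore a real number $t$ such that $c_j\alpha_{i_j}^\vee=t\,a_{i_j}\alpha_{i_j}$ for all $j$. At the position $k$ with $i_k=0$, this says that $2c_k/\norm\theta^2=t$, or equivalently $\norm{\theta^\vee}^2c_k=2t$. The rest of Lemma~\ref{lem:polygon} now reads
\[r\sigma_\bb^2=2pt=p(1-p)t^2N_\Phi.\]
Since $\sigma_\bb>0$, we have $t\neq0$. Hence $t=2/((1-p)N_\Phi)$, and the formula follows.
\end{proof}

Table~\ref{table} evaluates the formula using the coefficients $a_i$ from \cite[Plates~I--IX]{Bou}. We normalize as in \cite{DJM}: the squared root lengths are $2$ in types $A$, $D$, $E$; they are $2$ and $1$ in types $B$, $F$; they are $4$ and $2$ in type $C$; and they are $6$ and $2$ in type $G$. The last two columns, combined with Corollary~\ref{cor:length}, recover \cite[Theorem~1.10]{DJM}.

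\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}
\hline
$W$ & the $r+1$ coefficients $a_i$ & $N_\Phi$ & $\sigma_\bb^2(1-p)/p$ & $\sum_{\beta\in\Phi^+}\norm\beta$\\
\hline
$\widetilde A_r$ & $1,\ldots,1$ & $2(r+1)$ & $2/(r(r+1))$ & $r(r+1)/\sqrt2$\\
$\widetilde B_r$ & $1,1,2,\ldots,2\,;\ 2$ & $8(r-1)$ & $1/(2r(r-1))$ & $r(r-1)\sqrt2+r$\\
$\widetilde C_r$ & $1,1\,;\ 2,\ldots,2$ & $8r$ & $1/(2r^2)$ & $r(r-1)\sqrt2+2r$\\
$\widetilde D_r$ & $1,1,1,1,2,\ldots,2$ & $8(r-2)$ & $1/(2r(r-2))$ & $r(r-1)\sqrt2$\\
$\widetilde E_6$ & $1,1,1,2,2,2,3$ & $48$ & $1/72$ & $36\sqrt2$\\
$\widetilde E_7$ & $1,1,2,2,2,3,3,4$ & $96$ & $1/168$ & $63\sqrt2$\\
$\widetilde E_8$ & $1,2,2,3,3,4,4,5,6$ & $240$ & $1/480$ & $120\sqrt2$\\
$\widetilde F_4$ & $1,2,3\,;\ 2,4$ & $48$ & $1/48$ & $12\sqrt2+12$\\
$\widetilde G_2$ & $1,2\,;\ 3$ & $48$ & $1/24$ & $3\sqrt2+3\sqrt6$\\
\hline
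\end{tabular}
\medskip
\caption{Theorem~\ref{thm:coxeter} in each type. Coefficients of short roots follow the semicolon.}\label{table}
\end{table}

\section{Concluding Remarks}\label{sec:conclusion}

The logarithm in \eqref{eq:lipschitz} and Corollary~\ref{cor:length} comes from summing the errors in \eqref{eq:main} with no regard to their signs. Can an equally short argument remove it?

Periodicity of the word is what allowed a single random point $Z$ to serve at every step. For a nonperiodic word, one would want a sequence of random points, each related to the next as in Lemma~\ref{lem:start}. It would be interesting to know whether this leads to a shorter proof of Carpenter's theorems \cite{Car} for irrational directions.

\end{document}
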